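\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Spc}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\QQ}{\mathbb Q}
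\newcommand{\FF}{\mathbb F}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On the limits and colimits of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Ayala and Francis about limits and colimits in the $\infty$-category $\Corr$ of $\infty$-categories and correspondences. We show that $\Corr$ has all limits of shape $K$ if and only if $K$ receives an initial functor from an $\infty$-groupoid, and that a correspondence admits all pullbacks if and only if it is a left fibration defined on a sieve. The same shapes are the only ones under which compactly generated stable $\infty$-categories are closed in $\PrL$. The main tool is a fiberwise join indexed by the rational numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A correspondence, or profunctor, from an $\infty$-category $A$ to an $\infty$-category $B$ is a functor $A^\op\times B\to\Spc$ to spaces. Equivalently, it is a colimit-preserving functor $\wh A\to\wh B$, where $\wh A=\Fun(A,\Spc)$. Ayala--Francis assembled correspondences into a flagged $\infty$-category $\Corr$, which classifies exponentiable fibrations just as $\Cat_\infty$ classifies cocartesian fibrations \cite[Theorem 0.8]{AF}. Unlike $\Cat_\infty$, it has no formal reason to admit limits. They therefore asked for practical criteria for limit and colimit diagrams in $\Corr$, in particular for pullbacks and pushouts \cite[Question 0.13]{AF}.

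Some limits are easy to find. Products are given by disjoint unions. More generally, the limit of a diagram indexed by an $\infty$-groupoid is the total category of the associated fibration. It is natural to ask which other shapes are possible. Our first result says that there are essentially none, even after stabilization.

\begin{theoremA}\label{thmA}
For a small $\infty$-category $K$, the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Corr$ admits all limits of shape $K$.
\item $\Corr$ admits all colimits of shape $K^\op$.
\item Compactly generated stable $\infty$-categories are closed in $\PrL$ under limits of shape $K$.
\item Compactly generated stable $\infty$-categories are closed in $\PrL$ under colimits of shape $K^\op$.
\item There is an initial functor from an $\infty$-groupoid to $K$.
\end{enumerate}
\end{theoremA}

Limits in $\Corr$ are taken in its underlying $\infty$-category. In (3) and (4), the transition functors are arbitrary colimit-preserving functors, so these conditions concern diagrams of bimodules between spectral categories. Condition (5) rules out pullbacks, equalizers, towers, totalizations and splittings of idempotents.

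Particular pullbacks may of course still exist. Our second result identifies the correspondences that can always be pulled back. Every object of $\Corr$ is equivalent to an idempotent complete $\infty$-category, so the hypothesis below costs nothing.

\begin{theoremA}\label{thmB}
Let $M$ be a correspondence from $B$ to $C$, where $B$ and $C$ are idempotent complete. Then $M$ has a pullback along every correspondence with target $C$ if and only if there are a sieve $B'\subseteq B$ and a left fibration $u\colon B'\to C$ such that
\[M(b,-)\simeq\Map_C(u(b),-)\ \text{ naturally in } b\in B',\qquad M(b,-)\simeq\emptyset\ \text{ for } b\notin B'.\]
Dually, a correspondence $M$ from $C$ to $B$ has all pushouts if and only if there are a cosieve $B'\subseteq B$ and a right fibration $u\colon B'\to C$ such that $M(-,b)$ is $\Map_C(-,u(b))$ on $B'$ and empty elsewhere.
\end{theoremA}

The pullback is given by an explicit formula (Proposition \ref{prop:sufficient}). The situation improves if all arrows of the diagram are constrained. Call a correspondence \emph{\'etale} if the associated functor $\wh A\to\wh B$ preserves weakly contractible limits. This includes all restriction functors.

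\begin{theoremA}\label{thmC}
Every small diagram of \'etale correspondences has a limit in $\Corr$. Conversely, a correspondence that has a pullback along every \'etale correspondence is \'etale.
\end{theoremA}

Section \ref{sec:etale} computes these limits and gives a test for recognizing limit cones.

\begin{remark}
The question of Ayala--Francis is open-ended. Theorems \ref{thmA} and \ref{thmB} settle it shape by shape and arrow by arrow, and Theorem \ref{thmC} settles it for the largest class of arrows that contains the restrictions and admits pullbacks. For a single diagram outside these cases, we offer only the general criterion of Proposition \ref{prop:criterion}.
\end{remark}

\subsection*{Overview of the proofs}
We build diagrams in $\Corr$ as categories over $K$, which are lax diagrams, and then check that the lax structure is invertible. From $W\to K$ we construct in Section \ref{sec:join} its \emph{dense join} $J(W)\to K$, which has a copy of $W$ at each rational level. The limit of the diagram $J(W)$ contains the left continuous $\QQ$-indexed diagrams, and no nontrivial compact object is of this form. A compact object must therefore jump at some level, and a jump is a nontrivial object in the limit of $W$.

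In Section \ref{sec:shapes} we apply this to two choices of $W$. For weakly contractible $K$, the first produces a cone on the identity of $K$ and the second turns it into an initial object. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:pullbacks} and \ref{sec:etale}. In the stable case jumps can cancel, and the extra work is postponed to Part \ref{part2}.

\subsection*{Relation to other work}
It is classical that profunctors admit all \emph{lax} limits and colimits, given by collages; see Street \cite{Street} and Garner--Shulman \cite{GS}. Limits indexed by spaces in categories of spans were studied by Harpaz \cite{Harpaz}. Limits of dualizable categories are studied by Efimov \cite{Efimov} and Ramzi \cite[\S4]{Ramzi}, mainly along functors with colimit-preserving right adjoints. The lack of compact objects among continuous diagrams on the line is well known and is prominent in \cite{Efimov}. What is new here is a way to produce this phenomenon from an arbitrary shape. We know of no earlier classification as in Theorems \ref{thmA} and \ref{thmB}.

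Theorem \ref{thmC} has closer antecedents. Its second half is the $\infty$-categorical form of a theorem of Carboni--Johnstone on Artin gluing \cite{CJ}. The idea of computing a limit from a terminal compatible family occurs in the work of Meyer \cite{Meyer} and Ko--Meyer \cite{KM} on \'etale groupoids. A related result of Barkan--Steinebrunner \cite{BSt} says that free $\mathbb E_\infty$-monoids are closed under finite limits.

\subsection*{Outlook}
We leave two questions open. Are all weighted limits that exist in the $(\infty,2)$-category of correspondences generated by collages? And which shapes occur in Theorem \ref{thmA} if ``compactly generated'' is replaced by ``dualizable''? The answer to the second must be different, since dualizable categories are closed under retracts.

\subsection*{Conventions}
Below, ``category'' means ``$\infty$-category''. We write $|K|$ for the classifying space of $K$, write $h^a=\Map(a,-)\in\wh A$, and write $1$ for terminal objects. A \emph{presheaf category} is a category equivalent to some $\wh A$ with $A$ small. References to the introduction of \cite{AF} use the numbering of the arXiv version.

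\part{Limits of correspondences}

\section{Background on correspondences}\label{sec:background}

An object $P$ of a cocomplete category is \emph{atomic} if $\Map(P,-)$ preserves colimits. The atomic objects of $\wh A$ are the retracts of the $h^a$. A presentable category is a presheaf category if and only if it has a set of atomic objects that jointly detect equivalences \cite[\S5.1.6]{HTT}. If $Z\in\wh A$ classifies the left fibration $u\colon D\to A$, then $\wh A_{/Z}\simeq\wh D$, and the projection to $\wh A$ is the left Kan extension $u_!$. Limits in $\PrL$ are limits of underlying categories \cite[5.5.3.13]{HTT}, and colimits in such a limit are computed componentwise.

Let $p\colon E\to K$ be a functor of small categories. We write $E_k$, $E_f$ and $E_\sigma$ for its base changes along an object, a morphism and a $2$-simplex of $K$. For $f\colon k\to l$, the morphisms over $f$ form a correspondence from $E_k$ to $E_l$. We use the following results.

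\begin{theorem}[Straightening]\label{thm:straightening}\leavevmode
\begin{enumerate}[\upshape(a)]
\item These assignments identify categories over $K$ with unital lax functors from $K$ to the double category of correspondences \cite[Theorem A]{Blom}, \cite{Heine}. The functors $K\to\Corr$ correspond to the exponentiable fibrations \cite[Theorem 0.8]{AF}.
\item The functor $p$ is exponentiable if and only if, for every $\sigma\colon[2]\to K$ and every morphism of $E_\sigma$ over $0\to2$, the category of its factorizations through an object over $1$ is weakly contractible \cite[Lemma 2.2.8]{AF}.
\end{enumerate}
\end{theorem}

Left and right fibrations are exponentiable, and exponentiable fibrations are closed under composition and base change.

\begin{definition}[Balanced functors]
For $e\in E_l$ and $f\colon k\to l$, let $E_{f/e}$ be the fiber of $E_{/e}\to K_{/l}$ over $f$. Let $\cV$ be presentable. A functor $X\colon E\to\cV$ is \emph{balanced} if
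\[\colim_{E_{f/e}}X\longrightarrow X(e)\]
is an equivalence for all $e$ and $f$. Equivalently, each $X|_{E_f}$ is left Kan extended from $E_k$. The balanced functors form a full subcategory $\cL(E;\cV)\subseteq\Fun(E,\cV)$ that is closed under colimits. We put $\cL(E)=\cL(E;\Spc)$.
\end{definition}

The comparison with $\PrL$ in the next result is known; see \cite{BSh,Heine}. We include the short proof.

\begin{proposition}\label{prop:criterion}
Let $E\to K$ be exponentiable. Then $k\mapsto\Fun(E_k,\cV)$ extends to a diagram in $\PrL$ with limit $\cL(E;\cV)$. Moreover, $A\mapsto\wh A$ defines a fully faithful functor $\Corr\to\PrL$ that preserves and reflects limits. Thus the diagram classified by $E$ has a limit in $\Corr$ if and only if $\cL(E)$ is a presheaf category, and a cone with vertex $A$ is a limit if and only if $\wh A\to\cL(E)$ is an equivalence.
\end{proposition}

\begin{proof}
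Let $\mathcal F\to K$ be the exponential for which functors $I\to\mathcal F$ over $K$ are functors $I\times_KE\to\cV$. A morphism of $\mathcal F$ over $f\colon k\to l$ is a functor $E_f\to\cV$. Hence $\mathcal F\to K$ is locally cocartesian, and the locally cocartesian morphisms are the functors left Kan extended from $E_k$.

These morphisms compose. Indeed, let $\sigma$ be a $2$-simplex $k\xrightarrow{f}l\xrightarrow{g}m$ and let $e\in E_m$. By Theorem \ref{thm:straightening}(b) and Quillen's Theorem A, the inclusion $E_{g/e}\to E_f\times_{E_\sigma}(E_\sigma)_{/e}$ is cofinal. So if $X\colon E_\sigma\to\cV$ is locally cocartesian over $f$ and $g$, then it is left Kan extended from $E_f$, and hence from $E_k$. It follows that $\mathcal F\to K$ is cocartesian \cite[2.4.2.8]{HTT}. Its transport functors preserve colimits, and its category of cocartesian sections is $\cL(E;\cV)$. This proves the first claim by \cite[3.3.3.2]{HTT}.

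The construction commutes with base change, so for $\cV=\Spc$ it defines a functor $\Corr\to\PrL$. On mapping spaces this is the equivalence between correspondences and colimit-preserving functors. Being fully faithful, it reflects limits. It preserves limits because $\Map_{\Corr}(D,A)\simeq\Map(D^\op,\wh A)$, and maps out of $[0]$ and $[1]$ detect limits of categories.
\end{proof}

From now on we identify $\Corr$ with the full subcategory of $\PrL$ on the presheaf categories. Transposing correspondences gives an equivalence $\Corr\simeq\Corr^\op$ with $A\mapsto A^\op$.

\begin{example}[Left fibrations]\label{ex:left}
Let $W\to K$ be a left fibration. The left Kan extension of $Y\colon W\to\cV$ to $K$ is $\overline Y(k)=\colim_{W_k}Y$. If $Y$ is balanced, then $Y|_{W_l}$ is the left Kan extension of $Y|_{W_k}$ along each transport map $W_k\to W_l$. Hence $\overline Y$ inverts all morphisms. If $K$ is weakly contractible, then $\overline Y$ is constant with value $\colim_WY$.
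\end{example}

\section{The dense join}\label{sec:join}

We regard $\QQ$ as a poset and write $\QQ^\delta$ for its underlying set. For a category over $\QQ$, the image of an object in $\QQ$ is called its \emph{level}.

\begin{construction}[The dense join]
The inclusion $\iota\colon K\times\QQ^\delta\to K\times\QQ$ is exponentiable by Theorem \ref{thm:straightening}(b). So pullback along $\iota$ has a right adjoint $\iota_*$. For $p\colon W\to K$, define
\[J(W)=\iota_*(W\times\QQ^\delta)\longrightarrow K\times\QQ.\]
By adjunction, the part of $J(W)$ at each level $t$ is a copy of $W$, whose objects we write as $(w,t)$. Also by adjunction,
\[\Map_{J(W)}((w,s),(w',t))\simeq\Map_K(pw,pw')\qquad\text{for }s<t.\]
In other words, over a given morphism of $K$ there is a contractible space of morphisms between any two objects of strictly increasing level.
\end{construction}

\begin{lemma}\label{lem:contractible}
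Let $D$ be a category over $\QQ$ with objects at infinitely many levels. Suppose $\Map(d,d')$ is contractible whenever $d$ has lower level than $d'$. Then $D$ is weakly contractible.
\end{lemma}

\begin{proof}
The full subcategory on $n$ occupied levels is the iterated join of its $n$ fibers. Its classifying space is a join of $n$ nonempty spaces, so it is $(n-2)$-connected. The category $D$ is the filtered colimit of these subcategories.
\end{proof}

For a category $Q$ over $\QQ$ and a real number $\lambda$, let $r_\lambda\colon Q\to\Spc$ be the functor that is a point at levels $>\lambda$ and empty elsewhere. Note that $r_\lambda$ is the filtered colimit of the $r_\mu$ with $\mu>\lambda$.

\begin{lemma}\label{lem:join}
Let $W\to K$ be exponentiable and essentially surjective. Then $J(W)\to K$ is exponentiable, and every $r_\lambda\colon J(W)\to\Spc$ is balanced.
\end{lemma}

\begin{proof}
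Consider a morphism $(w,s)\to(w'',t)$ over the long edge of a $2$-simplex $k\to l\to m$. If $s=t$, its category of factorizations is the same as in $W$, so it is weakly contractible. If $s<t$, this category has the nonempty fiber $W_l$ at each level strictly between $s$ and $t$, and Lemma \ref{lem:contractible} applies. This proves exponentiability.

Now let $e=(w,t)$ and $f\colon k\to pw$. The colimit of $r_\lambda$ over $J(W)_{f/e}$ is the classifying space of the part of level $>\lambda$. This is empty if $t\le\lambda$, and contractible by Lemma \ref{lem:contractible} if $t>\lambda$.
\end{proof}

The \emph{support} of a functor to $\Spc$ consists of the objects where it is nonempty.

\begin{lemma}\label{lem:least}
Let $Q$ be a category over $\QQ$ on which $r_0$ is nonempty. Let $\cL\subseteq\wh Q$ be a full subcategory that is closed under colimits and contains all $r_\lambda$. If $\cL$ is generated under colimits by objects that are compact in $\cL$, then it contains an object whose support has a least level.
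\end{lemma}

\begin{proof}
The compact objects detect that $\emptyset\to r_0$ is not an equivalence. So some nonempty compact $P$ maps to $r_0$. Let $\lambda\ge0$ be the infimum of the levels in its support. If the infimum is not attained, then $P$ maps to $r_\lambda=\colim_{\mu>\lambda}r_\mu$. By compactness it maps to some $r_\mu$ with $\mu>\lambda$, contradicting the choice of $\lambda$.
\end{proof}

\begin{proposition}\label{prop:jump}
Let $W\to K$ be exponentiable and essentially surjective, with $K$ nonempty. If $\cL(J(W))$ is compactly generated, then $\cL(W)$ contains a nonempty functor.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:join} and \ref{lem:least}, there is a balanced $P\colon J(W)\to\Spc$ whose support has a least level $t$. Its restriction to level $t$ is a nonempty functor $Y\colon W\to\Spc$. In $J(W)_{f/(w,t)}$, the objects of level $t$ form a cosieve equivalent to $W_{f/w}$. The functor $P$ is empty outside this cosieve, hence left Kan extended from it. Therefore
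\[\colim_{W_{f/w}}Y\simeq\colim_{J(W)_{f/(w,t)}}P\simeq Y(w).\qedhere\]
\end{proof}

\section{The classification of shapes}\label{sec:shapes}

Say that $K$ is \emph{$\cV$-good} if $\cL(E;\cV)$ is compactly generated for every exponentiable $E\to K$. We first reduce the study of such $K$ to the weakly contractible case.

\begin{lemma}\label{lem:reduction}
The fibers $\widetilde K$ of $K\to|K|$ are weakly contractible, and they are $\cV$-good if $K$ is. If each of them has an initial object, then there is an initial functor $|K|\to K$.
\end{lemma}

\begin{proof}
For a category over a space, the classifying space is formed fiberwise, which gives the first claim. The map $\widetilde K\to K$ is a base change of a map of spaces, so it is a right fibration. Hence if $E\to\widetilde K$ is exponentiable, then so is $E\to K$. A right fibration induces equivalences on slices, so the categories $E_{f/e}$ are the same over both bases. The balanced functors are therefore the same too.

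Finally, the fiber over $z\in|K|$ is the comma category $K\times_{|K|}|K|_{z/}$. If all of these have initial objects, then $K\to|K|$ has a left adjoint. Left adjoints are initial.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $\cL(W;\cV)$ has a non-initial object for every essentially surjective exponentiable $W\to K$. Let $\eta_k\colon x\to k$, for $k\in K$, be morphisms with $f\eta_k\simeq\eta_l$ for all $f\colon k\to l$. Then there is a morphism $s\colon y\to x$ with $\eta_ys\simeq\id_y$.
\end{lemma}

\begin{proof}
Call $g\colon y\to k$ \emph{null} if it factors through $\eta_k$. Null morphisms are closed under postcomposition, so the non-null ones span a sieve
\[W\subseteq\coprod_{y}K_{y/}.\]
The functor $W\to K$ is a right fibration followed by a left fibration, so it is exponentiable. For $g\colon y\to k$ in $W$, the category $W_{\eta_k/g}$ is empty, because its objects would be factorizations of $g$ through $\eta_k$. Hence every balanced functor on $W$ is initial. By hypothesis, $W\to K$ cannot be essentially surjective, so some identity is null.
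\end{proof}

\begin{proposition}\label{prop:unstable}
A weakly contractible $\Spc$-good category $K$ has an initial object.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:join} and Proposition \ref{prop:jump}, the first hypothesis of Lemma \ref{lem:split} holds. In particular there is a nonempty balanced functor $Y$ on $W=\coprod_xK_{x/}$. Let $\mathcal Y\to W$ be its left fibration. The composite $\mathcal Y\to K$ is classified by $\overline Y$, which is constant and nonempty by Example \ref{ex:left}. So $W\to K$ has a section. As $K$ is connected, this section lands in a single $K_{x/}$. It is thus a natural transformation $\eta$ from the constant functor at $x$ to $\id_K$.

Choose $s\colon y\to x$ as in Lemma \ref{lem:split}. For every $k$, the composite
\[\Map(y,k)\xrightarrow{\eta_y^*}\Map(x,k)\xrightarrow{s^*}\Map(y,k)\]
is homotopic to the identity. By naturality of $\eta$, the first map is homotopic to the constant map at $\eta_k$. So $\Map(y,k)$ is contractible.
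\end{proof}

The stable analog is the following, where $D(\FF)$ is the derived category of $\FF$. We prove it in Part \ref{part2}.

\begin{proposition}\label{prop:stable}
A weakly contractible category that is $D(\FF)$-good for every field $\FF$ has an initial object.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA}]
Conditions (1) and (2) are equivalent since $\Corr\simeq\Corr^\op$. By Proposition \ref{prop:criterion}, condition (1) implies that $K$ is $\Spc$-good, and (3) implies that $K$ is $D(\FF)$-good for all $\FF$. Each therefore implies (5), by Lemma \ref{lem:reduction} and Propositions \ref{prop:unstable} and \ref{prop:stable}. Condition (4) implies (3). Indeed, the functor $\Fun^{\mathrm L}(-,\mathrm{Sp})$ takes colimits to limits and restricts to an anti-equivalence on compactly generated stable categories.

If (5) holds, then to prove (1), (3) and (4) we may assume that $K$ is a groupoid. Limits and colimits of shape $K$ in $\PrL$ then agree \cite[5.5.3.18]{HTT}. The projections from the limit are jointly conservative and preserve all limits and colimits. Their left adjoints therefore carry compact, respectively atomic, generators to a set of compact, respectively atomic, generators of the limit.
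\end{proof}

\begin{example}
Let $K$ be the cospan $a\to c\leftarrow b$ and let $W=\coprod_xK_{x/}$. The fibers of $J(W)$ over $a$ and $b$ are $\QQ$, and the fiber over $c$ is a $\QQ$-indexed join of three-element sets. The pullback $\cL(J(W))$ consists of the functors $X\colon\QQ\to\Spc$ with $\colim_{s<t}X(s)\simeq X(t)$ for all $t$. By Lemma \ref{lem:least}, this is not a presheaf category.
\end{example}

\section{Pullbacks and pushouts}\label{sec:pullbacks}

We now prove Theorem \ref{thmB}. By duality it suffices to treat pullbacks. In terms of the functor $G\colon\wh B\to\wh C$ associated to $M$, the condition in the theorem says that $G\simeq u_!j^*$, where $j\colon B'\to B$ is the inclusion. We begin with sufficiency.

\begin{proposition}\label{prop:sufficient}
Let $j\colon B'\to B$ be a sieve with complement $B''$, and let $N\colon\wh{B'}\to\wh{B''}$ be the correspondence given by the mapping spaces of $B$. Let $u\colon B'\to C$ be a left fibration classified by $Z\in\wh C$, and let $F\colon\wh A\to\wh C$ preserve colimits.
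\begin{enumerate}[\upshape(a)]
\item The pullback of $u_!$ along $F$ is $\wh{A'}$, where $A'\to A$ is the left fibration classified by $a\mapsto\Map(Fh^a,Z)$. Write $F'\colon\wh{A'}\to\wh{B'}$ for the projection.
\item The pullback of $u_!j^*$ along $F$ is $\wh P$, where $P\to[1]$ is classified by the correspondence $NF'$ from $A'$ to $B''$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $R$ is the right adjoint of $F$, then $\wh A\times_{\wh C}\wh C_{/Z}\simeq\wh A_{/RZ}$. This proves (a). An object of $\wh B$ is a triple $(X',X'',NX'\to X'')$. So the pullback of $j^*$ along $F'$ consists of triples $(Y,X'',NF'Y\to X'')$, and these are the objects of $\wh P$.
\end{proof}

For the rest of this section, suppose that $G\colon\wh B\to\wh C$ has all pullbacks in $\Corr$, with $B$ and $C$ idempotent complete. Put $Z=G(1)$ and let $D\to C$ be the left fibration it classifies. Then $G$ lifts to
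\[G'\colon\wh B\longrightarrow\wh C_{/Z}\simeq\wh D.\]
The objects $b$ with $Gh^b\not\simeq\emptyset$ form a sieve $j\colon B'\to B$. Both $B'$ and $D$ are idempotent complete. Theorem \ref{thmB} follows from the next two lemmas.

\begin{lemma}\label{lem:ff}
There is a fully faithful functor $i\colon B'\to D$ with $G'\simeq i_!j^*$.
\end{lemma}

\begin{proof}
Consider the functor that sends a span $U\leftarrow V\to U'$ in $\wh C$ to its pushout. It is a correspondence with target $C$, so its pullback $\cL$ with $G$ is a presheaf category. An object of $\cL$ consists of $X\in\wh B$, a span, and an equivalence $U\sqcup_VU'\simeq GX$. The functor
\[\sigma\colon\wh B\to\cL,\qquad X\mapsto(X;\ GX\leftarrow\emptyset\to\emptyset)\]
is fully faithful and preserves colimits. Every object that maps to some $\sigma X$ lies in the image of $\sigma$.

Fix $b\in B'$ and write $\sigma h^b$ as a colimit of atomic objects of $\cL$. These have the form $\sigma X_\alpha$, and $h^b\simeq\colim X_\alpha$. Hence $h^b$ is a retract of some $X_\alpha$, and so $\sigma h^b$ is atomic in $\cL$.

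Let $\wh C\downarrow G$ be the category of pairs $(X,U\to GX)$, in which colimits are computed componentwise. Sending such a pair to $(X;\ U\xleftarrow{\id}U\to GX)$ gives a colimit-preserving functor to $\cL$. Composing it with $\Map(\sigma h^b,-)$, we find that
\[H(X,U)=X(b)\times_{\Map(Gh^b,GX)}\Map(Gh^b,U)\]
preserves colimits on $\wh C\downarrow G$. Moreover $H(X,\emptyset)=\emptyset$, since $b\in B'$. This has two consequences.

First, $U\mapsto H(1,U)=\Map_{\wh D}(G'h^b,U)$ preserves weakly contractible colimits and the initial object, hence all colimits. So $G'h^b\simeq h^{i(b)}$ for a functor $i\colon B'\to D$.

Second, $(1,GX)$ is the pushout of $(1,\emptyset)\leftarrow(X,\emptyset)\to(X,GX)$. Applying $H$ shows that
\[\Map(h^b,X)=H(X,GX)\longrightarrow H(1,GX)=\Map(G'h^b,G'X)\]
is an equivalence. So $i$ is fully faithful and $i^*G'\simeq j^*$. The counit $i_!i^*G'\to G'$ is an equivalence on $h^b$ for $b\in B'$, and also for $b\notin B'$, where both sides are empty. Both functors preserve colimits, so $G'\simeq i_!j^*$.
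\end{proof}

\begin{lemma}
The functor $i$ is essentially surjective.
\end{lemma}

\begin{proof}
Let $d\in D$. For $Y\in\wh\QQ$, put $Y(<t)=\colim_{s<t}Y(s)$. Identify spaces with constant functors on $D$, and define a colimit-preserving functor $F\colon\wh\QQ\to\wh D$ by
\[F(Y)=\coprod_{t\in\QQ}F_t(Y),\qquad F_t(Y)=Y(<t)\sqcup_{Y(<t)\times h^d}\bigl(Y(t)\times h^d\bigr).\]

\textbf{Step 1. The pullback $\cL_1=\wh\QQ\times_{\wh D}\wh B$ is a presheaf category.}
By hypothesis this is true of $\cL_0=\wh\QQ\times_{\wh C}\wh B$. The functor $\cL_1\to\cL_0$ is a base change of the diagonal
\[\wh C_{/Z}\to\wh C_{/Z}\times_{\wh C}\wh C_{/Z}\simeq\wh C_{/Z\times Z},\]
which is a slice projection. So Proposition \ref{prop:sufficient}(a) applies.

\textbf{Step 2. Finding a least level.}
Let $\cL\subseteq\wh\QQ$ consist of those $Y$ for which $F(Y)$ lies in the image of the fully faithful functor $i_!$. It is closed under colimits, and $\cL_1\simeq\cL\times_{\wh{B'}}\wh B$. The projection $\cL_1\to\cL$ has the fully faithful right adjoint
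\[Y\mapsto(Y,\ j_*i^*F(Y)).\]
Since $B'$ is a sieve, $j_*$ is extension by a point and preserves filtered colimits. The projection therefore preserves compact objects, and $\cL$ is generated under colimits by compact objects.

Next, $F_t(r_\lambda)$ is $1$ for $t>\lambda$ and empty otherwise. As $1\simeq G'(1)$ lies in the image of $i_!$, we have $r_\lambda\in\cL$. By Lemma \ref{lem:least}, some $Y\in\cL$ has a support with a least element $t$.

\textbf{Step 3. Conclusion.}
We have $F_t(Y)=Y(t)\times h^d$, so a point of $Y(t)$ gives a map $h^d\to F_t(Y)\subseteq F(Y)$. Since $F(Y)$ is a colimit of objects $h^{i(b)}$, this map factors through some $h^{i(b)}\to F(Y)$. The latter lands in a single summand, which must be $F_t(Y)$. Projecting to $h^d$ exhibits $h^d$ as a retract of $h^{i(b)}$. As $B'$ is idempotent complete and $i$ is fully faithful, $d$ lies in the essential image of $i$.
\end{proof}

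\section{\'Etale correspondences}\label{sec:etale}

A slice projection creates weakly contractible limits. Hence $G\colon\wh B\to\wh C$ is \'etale if and only if its lift $G'\colon\wh B\to\wh C_{/G(1)}\simeq\wh D$ preserves all limits. In that case $G'$ has a left adjoint that preserves atomic objects. If $B$ is idempotent complete, it follows that $G'$ is restriction along a functor $D\to B$. So the \'etale correspondences are those given by spans $B\leftarrow D\to C$ whose right leg is a left fibration.

\begin{proposition}\label{prop:etale}
Let $k\mapsto\wh{B_k}$ be a small diagram of \'etale correspondences, with each $B_k$ idempotent complete. Let $T=(T_k)$ be the terminal object of its limit $\cL$ in $\PrL$, and let $D_k\to B_k$ be the left fibration classified by $T_k$. Then the $D_k$ form a functor $K^\op\to\Cat$, and its colimit is the limit of the diagram in $\Corr$.
\end{proposition}

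\begin{proof}
We have
\[\cL\simeq\cL_{/T}\simeq\lim_k(\wh{B_k})_{/T_k}\simeq\lim_k\wh{D_k}.\]
The transition functors in the last diagram preserve colimits, weakly contractible limits and terminal objects. Passing to their left adjoints and restricting to atomic objects gives a functor $K^\op\to\Cat$, $k\mapsto D_k$, of which they are the restriction functors. Hence $\cL\simeq\Fun(\colim_kD_k,\Spc)$.
\end{proof}

This gives a test for cones. A cone with idempotent complete vertex $A$ and legs $G_k$ is a limit if and only if the $G_k$ are \'etale, $(G_k(1))_k$ is terminal in $\cL$, and the induced functor $\colim_kD_k\to A$ is an idempotent completion.

For example, every correspondence between groupoids is \'etale, and the $D_k$ are then groupoids. So the groupoids span a complete and cocomplete full subcategory of $\Corr$, in contrast with Theorem \ref{thmA}.

For pullbacks, the object $T$ can be written down.

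\begin{proposition}
Let $G_i\colon\wh{B_i}\to\wh C$, for $i=1,2$, be \'etale with right adjoints $R_i$. Start from terminal objects $X_1^0$, $X_2^0$, $U^0$, and define
\[U^{n+1}=G_1X_1^n\times_{U^n}G_2X_2^n,\qquad X_i^{n+1}=X_i^n\times_{R_iG_iX_i^n}R_iU^{n+1},\]
where $G_iX_i^{n+1}\to U^{n+1}$ is adjoint to the projection. Then $T=\lim_n(X_1^n,X_2^n,U^n)$ is terminal in $\wh{B_1}\times_{\wh C}\wh{B_2}$.
\end{proposition}

\begin{proof}
The $G_i$ preserve limits of towers, and the maps
\[G_iX_i^{n+1}\to U^{n+1}\to G_iX_i^n\to U^n\]
interleave the two towers. So $T$ is an object of the pullback. For another object $(Y_1,Y_2,V)$, the space of maps to $T$ is the limit of the spaces
\[\Map(Y_1,X_1^n)\times_{\Map(V,U^n)}\Map(Y_2,X_2^n).\]
Substituting the definitions and using $G_iY_i\simeq V$ shows that each transition map in this tower is an equivalence. The term with $n=0$ is contractible.
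\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The first half is Proposition \ref{prop:etale}. For the second, pull $G$ back along evaluation at the target $\Fun([1],\wh C)\to\wh C$, which is a restriction functor. The pullback is $\wh C\downarrow G$, so by hypothesis $\wh C\downarrow G\simeq\wh Q$ for some $Q$.

The object $O=(1,\emptyset)$ is subterminal. Let $Q_0\subseteq Q$ be the sieve on which it is empty. The objects $Y$ with $Y\times O\simeq O$ form a copy of $\wh{Q_0}$, and the reflection $Y\mapsto Y\sqcup_{Y\times O}O$ onto them is restriction to $Q_0$. In particular, it preserves limits. In terms of $\wh C\downarrow G$, this reflection is the functor $(X,U)\mapsto(U\to G(1))$ to $\wh C_{/G(1)}$.

The functor $X\mapsto(X,GX)$ also preserves limits, being right adjoint to the projection to $\wh B$. The composite of these two functors is $G'$. Hence $G'$ preserves limits and $G$ is \'etale.
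\end{proof}

\part{The stable case}\label{part2}

It remains to prove Proposition \ref{prop:stable}. Two things change. A compact object no longer visibly has a least level, so we locate a jump by taking colimits. Moreover, a nonzero balanced functor no longer gives a section, so we keep track of dimensions.

Throughout, $\cV=D(\FF)$ for a field $\FF$, and $\hom$ denotes the mapping spectrum. An object of $\cV$ is compact if and only if its total homology is finite-dimensional.

\section{Jumps of compact objects}

\begin{proposition}\label{prop:stablejump}
Let $W\to K$ be exponentiable and essentially surjective, with $K$ nonempty. If $\cL(J(W);\cV)$ is compactly generated, then there is a $Y\in\cL(W;\cV)$ such that $\colim_WY$ is nonzero and compact.
\end{proposition}

\begin{proof}
Write $J=J(W)$, and write $J_{\le a}$ and $J_{<a}$ for its full subcategories on the indicated levels. For real $a<b$ and $v\in\cV$, let
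\[I_{a,b}(v)=\cofib(r_b\otimes v\to r_a\otimes v).\]
This functor is balanced by Lemma \ref{lem:join}. It has value $v$ at levels in $(a,b]$ and is zero elsewhere. For $P\colon J\to\cV$, put
\[M(a)=\colim_{J_{\le a}}P,\qquad Q(a,b)=\cofib(M(a)\to M(b)).\]
The right Kan extension of the constant functor $v$ from the sieve $J_{\le a}$ is extension by zero, and it represents $P\mapsto\hom(M(a),v)$. The functor $I_{a,b}(v)$ is the fiber of the map between these extensions for $b$ and for $a$. Hence
\begin{equation}\label{eq:hom}
\hom(P,I_{a,b}(v))\simeq\hom(Q(a,b),v).
\end{equation}
Since $I_{0,1}(\FF)\ne0$, we can choose a compact $P\in\cL(J;\cV)$ with $Q(0,1)\ne0$.

\textbf{Step 1. The functor $M$ has a nonzero compact jump.}
By \eqref{eq:hom}, each $Q(a,b)$ is compact. Let $(a_n,b_n]$ be a sequence of disjoint intervals and put $Q_n=Q(a_n,b_n)$. The sum of the functors $I_{a_n,b_n}(Q_n)$ is also their product in $\Fun(J,\cV)$. Compactness of $P$ then shows that
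\[\bigoplus_n\hom(Q_n,Q_n)\to\prod_n\hom(Q_n,Q_n)\]
is an equivalence. So almost all $Q_n$ vanish.

It follows that for each real $c$ there is an $\varepsilon>0$ such that $Q(a,b)=0$ whenever $[a,b]$ lies in $(c-\varepsilon,c)$ or in $(c,c+\varepsilon)$. Otherwise we could choose infinitely many disjoint intervals with nonzero $Q$ accumulating at $c$.

In particular, $Q(c,b)$ is independent of $b\in(c,c+\varepsilon)$. Since $\colim_{b\downarrow c}I_{c,b}(v)=0$, equation \eqref{eq:hom} and compactness of $P$ give $Q(c,b)=0$ for these $b$. Similarly, $Q(a,c)$ is independent of $a\in(c-\varepsilon,c)$. It therefore agrees with
\[\delta(c)=\cofib\Bigl(\colim_{J_{<c}}P\to\colim_{J_{\le c}}P\Bigr),\]
which is thus compact.

If all $\delta(c)$ vanished, then $M$ would be locally constant on the real line, contradicting $Q(0,1)\neq0$. Fix $c$ with $\delta(c)\ne0$. It is rational, since otherwise $J_{<c}=J_{\le c}$.

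\textbf{Step 2. The jump comes from a functor on $W$.}
Let $P'$ be the left Kan extension of $P|_{J_{<c}}$ to $J_{\le c}$. The cofiber of $P'\to P|_{J_{\le c}}$ vanishes on $J_{<c}$. It is therefore left Kan extended from its restriction $Y\colon W\to\cV$ to level $c$. Hence $\colim_WY\simeq\delta(c)$.

\textbf{Step 3. The functor $Y$ is balanced.}
Let $f\colon k\to l$ and $w\in W_l$, and put $N_k=\colim_{(J_{<c})_k}P$. We claim that the map
\begin{equation}\label{eq:N}
N_k\longrightarrow P'(w,c)\simeq\colim_{J_{<c}\times_KK_{/l}}P
\end{equation}
induced by $f$ is an equivalence.

The fiber $(J_{<c})_l$ is cofinal both in $J_{<c}\times_KK_{/l}$ and in $(J_{<c})_f$. Indeed, the comma categories in Quillen's Theorem A consist of the morphisms out of a fixed object of $J_{<c}$, over a fixed morphism to $l$, with target of level $<c$. These are weakly contractible by Lemma \ref{lem:contractible}. So the target of \eqref{eq:N} is the colimit of $P$ over $(J_{<c})_f$. This colimit is $N_k$ because $P$ is balanced, which proves the claim.

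The part of $J_{f/(w,c)}$ of level $<c$ is $(J_{<c})_k$. By \eqref{eq:N} for identity morphisms, the restriction of $P'$ to $J_{f/(w,c)}$ is left Kan extended from this part. Its colimit is therefore $N_k$, which is $P'(w,c)$ by \eqref{eq:N} for $f$. So $P'$ satisfies the balancing condition at $(w,c)$. The same holds for $P$, and hence for the cofiber. The cofiber vanishes below level $c$, so this says that $\colim_{W_{f/w}}Y\simeq Y(w)$.
\end{proof}

\section{The proof of the stable classification}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $K$ be as in the statement. By Lemma \ref{lem:join}, Proposition \ref{prop:stablejump} applies to every essentially surjective exponentiable $W\to K$ and every field.

\textbf{Step 1. The homotopy category of $K$ has an initial object.}
Take any field and $W=\coprod_xK_{x/}$. Restricting to a suitable summand gives a balanced $Y$ on some $K_{x/}$ with nonzero colimit. By Example \ref{ex:left}, the functor
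\[\overline Y(k)=\colim_{\Map(x,k)}Y\]
is constant and nonzero. Thus every $\Map(x,k)$ is nonempty, and parallel morphisms of $K$ induce the same isomorphism on $H_*\overline Y$.

The vector space $H_*\overline Y(k)$ is a direct sum indexed by $\pi_0\Map(x,k)$. A morphism $f$ carries the summand indexed by $g$ into the one indexed by $fg$. Choose $e\colon x\to x$ indexing a nonzero summand. For $f,f'\colon x\to k$, the isomorphism $f_*=f'_*$ carries this summand into those indexed by $fe$ and by $f'e$. Hence $fe\simeq f'e$.

So the morphisms $\eta_k=fe$ satisfy the hypothesis of Lemma \ref{lem:split}, and we obtain $s\colon y\to x$ with $\eta_ys\simeq\id_y$. Every $g\colon y\to k$ then satisfies $g\simeq g\eta_ys\simeq\eta_ks$. Thus every $\Map(y,k)$ is nonempty and connected.

\textbf{Step 2. The object $y$ is initial in $K$.}
The full subcategory $B\subseteq K$ on $y$ is a connected groupoid. Fix $l\in K$ and consider the connected groupoid $D=B\times_KK_{/l}$. We will show that $D$ is contractible.

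Let $\FF$ be any field and let $W=K_{y/}$, which is essentially surjective over $K$. Choose $Y$ as in Proposition \ref{prop:stablejump} and put $v=Y(\id_y)$. The restriction of $Y$ to the contractible groupoid $B_{y/}$ is constant at $v$. Hence
\[\colim_WY\simeq\overline Y(y)\simeq v\otimes C_*(\Map(y,y);\FF).\]
So $v$ is nonzero. It is also compact, being a retract of this object.

Choose $g\colon y\to l$. The functor $W_{/g}\to K_{/l}$ is the projection $(K_{/l})_{g/}\to K_{/l}$, and its base change to $D$ is $\pi\colon D_{g/}\to D$. The source of $\pi$ is contractible, and $Y$ is constant on it with value $v$. The canonical cocone with vertex $Y(g)$ gives a map from $\pi_!v$ to the constant functor on $D$ with value $Y(g)$. At $f\in D$, this is the map $\colim_{W_{f/g}}Y\to Y(g)$, which is an equivalence. Evaluating at $g$, and taking the colimit over $D$, we obtain
\[Y(g)\simeq v\otimes C_*(\Omega D;\FF),\qquad v\simeq Y(g)\otimes C_*(D;\FF).\]
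Since $H_*v$ is nonzero and finite-dimensional, counting dimensions shows that $H_*(\Omega D;\FF)$ is one-dimensional.

This holds for every field, so $\Omega D$ is a connected loop space with trivial reduced integral homology. Hence $\Omega D$ and $D$ are contractible. As $l$ was arbitrary, the inclusion $B\to K$ is initial. It follows that $B\simeq|K|$ is contractible, and so $\Map(y,l)\simeq D$ is contractible for every $l$.
\end{proof}

\begin{thebibliography}{HTT}
\bibitem[AF]{AF} D. Ayala and J. Francis, \emph{Fibrations of $\infty$-categories}, Higher Structures 4(1) (2020), 168--265. arXiv:1702.02681.
\bibitem[BSt]{BSt} S. Barkan and J. Steinebrunner, \emph{The equifibered approach to $\infty$-properads}. arXiv:2211.02576.
\bibitem[BSh]{BSh} C. Barwick and J. Shah, \emph{Fibrations in $\infty$-category theory}. arXiv:1607.04343.
\bibitem[Bl]{Blom} T. Blom, \emph{On the straightening of every functor}. arXiv preprint, 2024.
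\bibitem[CJ]{CJ} A. Carboni and P. Johnstone, \emph{Connected limits, familial representability and Artin glueing}, Math. Structures Comput. Sci. 5 (1995), 441--459.
\bibitem[Ef]{Efimov} A. I. Efimov, \emph{K-theory and localizing invariants of large categories}. arXiv:2405.12169.
\bibitem[GS]{GS} R. Garner and M. Shulman, \emph{Enriched categories as a free cocompletion}, Adv. Math. 289 (2016), 1--94.
\bibitem[Ha]{Harpaz} Y. Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc. Lond. Math. Soc. 121 (2020), 1121--1170.
\bibitem[He]{Heine} H. Heine, \emph{A local-global principle for parametrized $\infty$-categories}. arXiv:2409.05568.
\bibitem[KM]{KM} J. Ko and R. Meyer, \emph{Existence of groupoid models for diagrams of groupoid correspondences}. arXiv:2203.13622.
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
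\bibitem[Me]{Meyer} R. Meyer, \emph{Groupoid models for diagrams of groupoid correspondences}. arXiv:2203.12068.
\bibitem[Ra]{Ramzi} M. Ramzi, \emph{Dualizable presentable $\infty$-categories}. arXiv:2410.21537.
\bibitem[St]{Street} R. Street, \emph{Cauchy characterization of enriched categories}, Rend. Sem. Mat. Fis. Milano 51 (1981), 217--233.
\end{thebibliography}

\end{document}
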